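\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumb}{\sideset{}{^\flat}\sum}
\newcommand{\tRe}{\operatorname{Re}}
\newcommand{\tIm}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\fM}{\mathfrak M}

\begin{document}
\title[The eighth moment of Dirichlet $L$-functions]{A short proof of the eighth moment asymptotic for Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, unconditional proof of the asymptotic formula of Chandee and Li for the eighth moment of Dirichlet $L$-functions, with the error term $O(Q^2(\log Q)^{15}\log\log Q)$. Once a truncated Ramanujan expansion has been subtracted from the divisor function, the off-diagonal terms need only be bounded. The constant $24024$ then comes from the difference of two diagonal sums, and is computed by hand.
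\end{abstract}

\maketitle

\section{Introduction}

High moments of $L$-functions test how far the orthogonality within a family can be pushed. For the Riemann zeta function, the second and fourth moments were found by Hardy and Littlewood and by Ingham (see \cite[Chapter VII]{Ti}). Conrey and Ghosh \cite{CGh} and Conrey and Gonek \cite{CGo} conjectured formulae for the sixth and eighth moments, which feature the integers $42$ and $24024$. These are now cases of the general conjectures of Keating and Snaith \cite{KS} and of Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS}.

Both integers have been confirmed for Dirichlet $L$-functions, when one averages over the character, the modulus and a short stretch of the critical line. Huxley \cite{Hu} had obtained upper bounds for this family from the large sieve. Conrey, Iwaniec and Soundararajan \cite{CIS} evaluated the sixth moment by means of their asymptotic large sieve. Chandee and Li \cite{CL} carried the method to the eighth moment under GRH, and Chandee, Li, Matom\"aki and Radziwi{\l}{\l} \cite{CLMR} removed the hypothesis by adding further arguments to those of \cite{CL}. The purpose of this paper is to give a simpler proof of the eighth moment formula.

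For an even primitive character $\chi$ modulo $q>1$, the completed $L$-function is entire and obeys
\begin{equation}\label{eq:FE}
\Lambda(\tfrac12+s,\chi):=\Big(\frac q\pi\Big)^{s/2}\Gamma(\tfrac14+\tfrac s2)L(\tfrac12+s,\chi)=\epsilon_\chi\Lambda(\tfrac12-s,\overline\chi),\qquad |\epsilon_\chi|=1.
\end{equation}
A sum marked $*$ runs over primitive characters (or reduced residues), and a sum marked $\flat$ runs over even primitive characters. The numbers of such characters modulo $q$ are $\phi^*(q)$ and $\phi^\flat(q)$. Put
\[
a_4=\prod_p\Big(1-\frac1p\Big)^9\Big(1+\frac9p+\frac9{p^2}+\frac1{p^3}\Big),\qquad
a_4(q)=a_4\prod_{p\mid q}\frac{(1-\frac1p)^7}{1+\frac9p+\frac9{p^2}+\frac1{p^3}}.
\]

\begin{thm}\label{thm:main}
Let $\Psi$ be a fixed function of bounded variation supported in $[1,2]$. Then, for large $Q$,
\begin{align*}
\M&:=\sum_q\Psi\Big(\frac qQ\Big)\sumb_{\chi\bmod q}\int_{-\infty}^\infty|\Lambda(\tfrac12+it,\chi)|^8\,dt\\
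&\phantom{:}=24024\sum_q\Psi\Big(\frac qQ\Big)a_4(q)\phi^\flat(q)\frac{(\log q)^{16}}{16!}\int_{-\infty}^\infty\big|\Gamma(\tfrac14+\tfrac{it}2)\big|^8dt\\
&\hskip 2.5in+O\big(Q^2(\log Q)^{15}\log\log Q\big).
\end{align*}
\end{thm}

\begin{rem}
This contains Theorem 1.1 of \cite{CL} and of \cite{CLMR}, where $\Psi$ is smooth and the error term is $O(Q^2(\log Q)^{15+\epsilon})$. We do not treat the companion result of \cite{CL} on twists of modular $L$-functions.
\end{rem}

\begin{rem}
No result of \cite{CL}, \cite{CLMR} or \cite{CIS} is used. Apart from textbook facts on $L$-functions and divisor sums, the inputs are the large sieve and Vinogradov's lemma on linear exponential sums.
\end{rem}

\subsection{A sketch of the proof}
By Plancherel's theorem and the large sieve, it is enough to evaluate
\[
\Delta(F,F)=\sum_q\Psi\Big(\frac qQ\Big)\sumstar_{\chi\bmod q}\Big|\sum_nF(n)\chi(n)\Big|^2,
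\]
where $F$ is $\tau_4$ smoothly localized at $|n|\approx x$, and $x$ is a little smaller than $Q^2$. In \cite{CL} and \cite{CLMR} the off-diagonal part of such a sum carries a main term, and much of the work goes into extracting it. One follows principal characters through several M\"obius inversions, cancels oversized terms against each other, and studies Mellin transforms of the weight in one, two and three variables.

We arrange instead that there is no off-diagonal main term. In Section \ref{sec:split} we show that the bilinear form $\Delta(f,g)$ is close to its diagonal part $\D(f,g)$ for \emph{any} divisor-bounded $f$ and $g$, provided that the exponential sum of $f$ is small on the major arcs with denominators up to $R$. Here $R$ is a little larger than $x/Q$. Let $F_R$ be the Ramanujan expansion of $F$, cut off at $R$. Then $f=F-F_R$ satisfies the condition, and the choice $g=F+F_R$ gives
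\[
\Delta(F,F)-\Delta(F_R,F_R)\approx\D(F,F)-\D(F_R,F_R).
\]
A divisor sum of level below $x/Q$ does not correlate with primitive characters of modulus about $Q$, and from this it follows that $\Delta(F_R,F_R)$ is negligible. The two diagonal terms account for the two numbers in $24024=2(2^{16}-53524)$.

Several of the ideas are borrowed. The truncation by the large sieve is taken from \cite{CL}. That a crude hybrid bound (Lemma \ref{lem:eighth}) can replace GRH was observed in \cite{CLMR}. The switch to the complementary divisor in \cite{CIS} survives as one use of the hyperbola method. Approximations like $F_R$ were used for primes by Vaughan \cite{Va}, and for $\tau_k$ by de la Bret\`eche and Fiorilli \cite{BF}, whose work is the closest to ours in method. For $R$ up to a small power of $x$, they showed that the variance of $F-F_R$ in arithmetic progressions is governed by its diagonal. They also matched this diagonal with the triple residue of Rodgers and Soundararajan \cite{RS}, which is essentially our function $J$. Harper and Soundararajan \cite{HS} obtained lower bounds for such variances using nearly the same major arcs as ours, together with truncated divisor sums. The Ramanujan coefficients of $\tau_k$ already underlie the heuristic in \cite{CGo}. What we add is Proposition \ref{prop:split}, which handles primitive characters for lengths almost up to $Q^2$, and its use to obtain the moment of the uncorrected sequence.

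\section{Notation and preliminary lemmas}

Throughout, $\cL=\log Q$ and $Z=\cL^A$, where $A$ is a sufficiently large absolute constant. The letter $C$ denotes a positive constant which may change at each occurrence but \emph{never depends on $A$}. Implied constants may depend on $\Psi$ and $A$. We write $e(\alpha)=e^{2\pi i\alpha}$, $\|\alpha\|$ for the distance to the nearest integer, $\widetilde\Phi(s)=\int_0^\infty\Phi(y)y^{s-1}dy$, and
\[
\widehat f(\alpha)=\sum_{n\in\mathbb Z}f(n)e(n\alpha),\qquad c_r(n)=\sumstar_{b\bmod r}e\Big(\frac{bn}r\Big)=\sum_{d\mid(r,n)}d\,\mu(r/d).
\]
Fix a smooth non-increasing function $V$ with $V=1$ on $[0,1]$ and $V=0$ on $[2,\infty)$. For a function $\theta$ of a character, let
\[
\|\theta\|_Q^2=\sum_{Q\le q\le2Q}\ \sumstar_{\chi\bmod q}|\theta(\chi)|^2.
\]
Finally put $\rho(q)=\sum_{d\mid q}d^{-1/3}$. Then $\prod_{p\mid q}(1+Cp^{-1/2})\ll\rho(q)$ and $\sum_{q\le2Q}\rho(q)\ll Q$.

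We begin with the two results that we quote. The first is the large sieve; see \cite[\S27]{Da} for the first two inequalities and \cite{Ga} for the third.

\begin{lemma}\label{lem:LS}
Let $U,T\ge1$. If $f$ is supported on $0<|n|\le X$ and the points $\alpha_j$ are $\eta$-spaced modulo $1$, then
\begin{align}
\sum_j|\widehat f(\alpha_j)|^2&\ll(X+\eta^{-1})\|f\|_2^2,\label{eq:LSadd}\\
\sum_{q\le U}\ \sumstar_{\chi\bmod q}\Big|\sum_nf(n)\chi(n)\Big|^2&\ll(X+U^2)\|f\|_2^2.\label{eq:LSmult}
\end{align}
If $\sum_{n\ge1}|a_n|<\infty$, then
\begin{equation}\label{eq:LShyb}
\sum_{q\le U}\ \sumstar_{\chi\bmod q}\int_{-T}^T\Big|\sum_{n\ge1}a_n\chi(n)n^{-it}\Big|^2dt\ll\sum_{n\ge1}(n+U^2T)|a_n|^2.
\end{equation}
\end{lemma}

The second is Vinogradov's lemma \cite[\S25]{Da}.

\begin{lemma}\label{lem:Vin}
If $N,T\ge1$ and $|\alpha-b/r|\le r^{-2}$ with $(b,r)=1$, then
\[
\sum_{1\le t\le T}\min\Big(\frac Nt,\frac1{\|t\alpha\|}\Big)\ll\Big(\frac Nr+T+r\Big)\log(2rT).
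\]
\end{lemma}

Next we identify the arithmetic factor. Let $B_p=\sum_{j\ge0}\tau_4(p^j)^2p^{-j}$. The identity $\sum_j\binom{j+3}3^2X^j=(1+9X+9X^2+X^3)(1-X)^{-7}$ shows that
\begin{equation}\label{eq:a4}
a_4(q)=\prod_{p\mid q}\Big(1-\frac1p\Big)^{16}\prod_{p\nmid q}\Big(1-\frac1p\Big)^{16}B_p\le a_4.
\end{equation}

\begin{lemma}\label{lem:tau}
Uniformly for $y,q\ge1$,
\[
\sum_{\substack{n\le y\\(n,q)=1}}\tau_4(n)^2=a_4(q)\frac{y(\log y)^{15}}{15!}+O\big(\rho(q)y(\log2y)^{14}\big).
\]
\end{lemma}

\begin{proof}
Comparing Euler products, we have $\tau_4^2\mathbf 1_{(\cdot,q)=1}=\tau_{16}*\beta$, where $\sum\beta(d)/d=a_4(q)$ and $\sum|\beta(d)|d^{-3/4}\ll\rho(q)$. Now insert the elementary estimate $\sum_{n\le y}\tau_{16}(n)=y(\log y)^{15}/15!+O(y(\log2y)^{14})$.
\end{proof}

The following bound is a weak form of \cite[Proposition 3.2]{CLMR}. We include the standard proof.

\begin{lemma}\label{lem:eighth}
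For $Y\ge2$,
\[
\sum_{\ell\le Y}\ \sumstar_{\psi\bmod\ell}\int_{\ell(1+|t|)\le Y}|L(\tfrac12+it,\psi)|^8dt\ll Y^2(\log Y)^{19}.
\]
\end{lemma}

\begin{proof}
Let $s=\frac12+it$ and $\psi(-1)=(-1)^{\mathfrak a}$ with $\mathfrak a\in\{0,1\}$. The usual contour shift and the functional equation give
\[
|L(s,\psi)|^4\ll1+\Big|\int_{(1)}\gamma(u)\sum_{n\ge1}\frac{\tau_4(n)\psi(n)}{n^{s+u}}\frac{du}u\Big|,\qquad
\gamma(u)=e^{u^2}\Big(\frac\ell\pi\Big)^{2u}\frac{\Gamma(\frac{s+u+\mathfrak a}2)^4}{\Gamma(\frac{s+\mathfrak a}2)^4},
\]
where the term $1$ accounts for the poles when $\ell=1$. By Stirling's formula, $\gamma(u)\ll Y^{2\tRe u}e^{-|\tIm u|}$ for $0\le\tRe u\le1$. Leave the terms $n>Y^2$ on $\tRe u=1$, and move the others to $\tRe u=1/\log2Y$. Apply Cauchy--Schwarz in $u$, and then \eqref{eq:LShyb} with $T=2Y/U$. The moduli $U/2<\ell\le U$, with $1\le U\le Y$, contribute
\[
\ll Y^2(\log Y)^2\sum_{n\le Y^2}\frac{\tau_4(n)^2}n+Y^4\sum_{n>Y^2}\frac{\tau_4(n)^2}{n^2}\ll Y^2(\log Y)^{18}.
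\]
Summing over dyadic $U$ proves the lemma.
\end{proof}

Lastly, let $K_q(m,n)=\sum^*_{\chi\bmod q}\chi(m)\overline\chi(n)$. This is multiplicative in $q$, and
\begin{equation}\label{eq:orth}
K_q(m,n)=\mathbf 1_{(mn,q)=1}\sum_{r\mid(q,m-n)}\mu(q/r)\phi(r).
\end{equation}
In particular $2\phi^\flat(q)=\phi^*(q)+K_q(1,-1)=\phi^*(q)+O(1)$. We need to express $K_q$ through Ramanujan sums.

\begin{lemma}\label{lem:orth}
There are real numbers $\kappa_{d,a}(u,v)$, defined for squarefree $da$ and $u,v\mid da$, such that
\begin{equation}\label{eq:kappa}
|\kappa_{d,a}(u,v)|\le\min\Big(1,\frac{\sqrt{uv\,(u,d)(v,d)}}{da}\Big)
\end{equation}
and, for all $q$, $m$ and $n$,
\[
K_q(m,n)=\sum_{\substack{dk=q\\(d,k)=1}}\ \sum_{\substack{a\mid k\\ \mu(da)\ne0}}\kappa_{d,a}\big((m,da),(n,da)\big)\,c_k(m-n).
\]
\end{lemma}

\begin{proof}
Let $\varepsilon_p(m,n)$ be $-1/p$, $1-1/p$ or $0$ according as $p$ divides neither, exactly one, or both of $m$ and $n$. In each of the three cases, \eqref{eq:orth} shows that
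\[
K_{p^j}(m,n)=\Big(1-\frac{(p,m,n)}p\Big)c_{p^j}(m-n)+\mathbf 1_{j=1}\,\varepsilon_p(m,n)\qquad(j\ge1).
\]
Multiplying over $p^j\,\|\,q$ gives the identity with
\[
\kappa_{d,a}(u,v)=\mu(a)\frac{(a,u,v)}a\prod_{p\mid d}\varepsilon_p(u,v).
\]
The bound follows from $|\varepsilon_p(u,v)|\le\min(1,(p,u)(p,v)/p)$ and $(a,u,v)^2\le(a,u)(a,v)$.
\end{proof}

\section{Truncation}

Define the real function
\[
W(y)=\frac1{2\pi i}\int_{(1)}\Gamma(s/2)^4y^{-s}ds,
\]
and its compactly supported version $w(y)=W(y)V(y/\cL)(1-V(y\cL^4))$. Thus $w$ vanishes outside $[\cL^{-4},2\cL]$ and equals $W$ on $[2\cL^{-4},\cL]$. Moving the contour shows that
\begin{equation}\label{eq:w}
y^jW^{(j)}(y),\ y^jw^{(j)}(y)\ll_j\min(y^{-1/4},y^{-3}).
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{eq:Omega}
\Omega:=\frac1{2\pi}\int_{-\infty}^\infty|\Gamma(\tfrac14+\tfrac{it}2)|^8dt=\int_0^\infty W(y)^2dy=\int_0^\infty w(y)^2dy+O(\cL^{-2}).
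\end{equation}
For finitely supported real sequences $f,g$ on $\mathbb Z$, consider the symmetric bilinear form
\[
\Delta(f,g)=\sum_q\Psi\Big(\frac qQ\Big)\sum_{m,n}f(m)g(n)K_q(m,n)
\]
and its diagonal part
\[
\D(f,g)=\sum_q\Psi\Big(\frac qQ\Big)\phi^*(q)\sum_{(n,q)=1}f(n)g(n).
\]
Given $x>0$, let $F(n)=\tau_4(|n|)w(|n|/x)$, with $F(0)=0$.

\begin{prop}\label{prop:trunc}
We have
\[
\M=\pi\int_Z^{Q^2/Z^4}\Delta(F,F)\frac{dx}{x^2}+O(Q^2\cL^{15}\log\cL).
\]
\end{prop}

\begin{proof}
Let $\theta_x(\chi)=\sum_{n\ge1}\tau_4(n)\chi(n)W(n/x)$, and define $\vartheta_x(\chi)$ likewise with $w$ in place of $W$. For even primitive $\chi$ modulo $q>1$, Mellin inversion gives
\[
x^{-1/2}\theta_x(\chi)=\frac1{2\pi}\int_{-\infty}^\infty\Lambda(\tfrac12+it,\chi)^4\Big(\frac{\pi^2x}{q^2}\Big)^{it}dt.
\]
By \eqref{eq:FE}, $\Lambda(\frac12+it,\chi)$ is a constant multiple of a real function of $t$. Hence $|\theta_x(\chi)|^2/x$ is an even function of $\log(\pi^2x/q^2)$, and Plancherel's theorem yields
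\begin{equation}\label{eq:planch}
\int_{-\infty}^\infty|\Lambda(\tfrac12+it,\chi)|^8dt=4\pi\int_0^{q^2/\pi^2}|\theta_x(\chi)|^2\frac{dx}{x^2}.
\end{equation}

Let $x\le Q^2$. By \eqref{eq:LSmult}, \eqref{eq:w} and Lemma \ref{lem:tau}, the terms $X\le n<2X$ in $\theta_x$ or $\vartheta_x$ have $\|\cdot\|_Q$-norm
\begin{multline*}
\ll\big((Q^2+X)X(\log2X)^{15}\big)^{1/2}\min\big((x/X)^{1/4},(x/X)^3\big)\\
\ll Qx^{1/2}\cL^{15/2}\min\big((X/x)^{1/4},(x/X)^{3/2}\big).
\end{multline*}
Summing over $X=1,2,4,\dots$ gives
\[
\|\theta_x\|_Q^2\ll Q^2\cL^{15}\min(x,x^4),\qquad\|\theta_x-\vartheta_x\|_Q^2\ll Q^2\cL^{13}x.
\]
Now sum \eqref{eq:planch} over $q$ and $\chi$. By the first bound, restricting to $Z\le x\le Q^2/Z^4$ costs $O(Q^2\cL^{15}\log Z)$. By both bounds and Cauchy--Schwarz, replacing $\theta_x$ by $\vartheta_x$ then costs $O(Q^2\cL^{15})$. Finally, $\sum_{n\in\mathbb Z}F(n)\chi(n)$ is $2\vartheta_x(\chi)$ for even $\chi$ and $0$ for odd $\chi$.
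\end{proof}

\section{Splitting off the diagonal terms}\label{sec:split}

The sequences in this section need have no multiplicative structure. Given $N\ge1$, define the major arcs
\[
\fM(R)=\{\alpha\in\mathbb R/\mathbb Z:\ \|r\alpha\|\le R/N\text{ for some integer }1\le r\le R\}.
\]
This set is empty when $R<1$.

\begin{prop}\label{prop:split}
Let $N\ge1$, $R>0$ and $0<\delta\le1$ satisfy $R^2\le N\le\delta QR$. Let $f,g$ be real sequences supported on $0<|n|\le N$, with $f(n),g(n)\ll(\cL\tau(|n|))^{C_0}$. If
\[
\int_{\fM(R)}|\widehat f(\alpha)|^2d\alpha\le\delta^2N,
\]
then, with $C$ depending only on $C_0$,
\[
\Delta(f,g)=\D(f,g)+O(\delta^{1/4}Q^2N\cL^C).
\]
\end{prop}

\begin{proof}
Note that $N\le\delta^2Q^2$. For squarefree $h=da\le2Q$ and $u,v\mid h$, let $f_u$ and $g_v$ be the restrictions of $f$ and $g$ to $(n,h)=u$ and $(n,h)=v$ respectively. Then
\begin{equation}\label{eq:fu}
u\|f_u\|_2^2,\ v\|g_v\|_2^2\ll\tau(h)^CN\cL^C.
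\end{equation}
By Lemma \ref{lem:orth},
\begin{equation}\label{eq:offdiag}
\Delta(f,g)-\D(f,g)=\sum_{d,a}\sum_{u,v\mid da}\kappa_{d,a}(u,v)\,S,
\end{equation}
where
\[
S=\sum_{\substack{a\mid k\\(k,d)=1}}\Psi\Big(\frac{dk}Q\Big)\sum_{m\ne n}f_u(m)g_v(n)c_k(m-n).
\]
Put $D=\delta^{-1/4}$. We distinguish two ranges of $h$.

\subsection*{Case 1: $h>D$}
Consider the reduced fractions $b/k$ modulo $1$ with $k\le2Q/d$, $a\mid k$ and $(k,d)=1$. They are spaced by at least $a(d/2Q)^2=dh/4Q^2$, so there are $O(Q^2/dh)$ of them. The sequence $f_u$ is supported on multiples of $(u,d)$, and multiplication by $(u,d)$ permutes the fractions. Applying \eqref{eq:LSadd} to $n\mapsto f_u((u,d)n)$ therefore gives
\[
\sum_{b/k}\big|\widehat{f_u}(b/k)\big|^2\ll\Big(\frac N{(u,d)}+\frac{Q^2}{dh}\Big)\|f_u\|_2^2\le\frac{N+Q^2/h}{(u,d)}\|f_u\|_2^2,
\]
and similarly for $g_v$. Restoring the terms $m=n$ changes $S$ by $O(Q^2\|f_u\|_2\|g_v\|_2/dh)$. Opening $c_k$ and using Cauchy--Schwarz, we find
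\[
S\ll\frac{N+Q^2/h}{\sqrt{(u,d)(v,d)}}\|f_u\|_2\|g_v\|_2.
\]
By \eqref{eq:kappa} and \eqref{eq:fu}, this range contributes to \eqref{eq:offdiag}
\[
\ll N\cL^C\sum_{D<h\le2Q}\frac{\tau(h)^C}h\Big(N+\frac{Q^2}h\Big)\ll(\delta^2+D^{-1})Q^2N\cL^C.
\]

\subsection*{Case 2: $h\le D$}
Here we write
\[
S=\int_0^1\widehat{f_u}(\alpha)\overline{\widehat{g_v}(\alpha)}M(\alpha)\,d\alpha,\qquad
M(\alpha)=\sum_{\substack{a\mid k\\(k,d)=1}}\Psi\Big(\frac{dk}Q\Big)\sum_{0<|j|\le2N}c_k(j)e(-j\alpha).
\]
Reduced fractions with denominator at most $2Q$ are $(2Q)^{-2}$-spaced. So for every $\alpha$,
\begin{equation}\label{eq:Mall}
M(\alpha)\ll\sum_{k\le2Q}\ \sumstar_{b\bmod k}\min\big(N,\|\alpha-b/k\|^{-1}\big)\ll Q^2\cL.
\end{equation}

Suppose now that $\alpha\notin\fM(R/h)$. Dirichlet's theorem provides coprime $b,r$ with $1\le r\le hN/R$ and $|r\alpha-b|\le R/hN$, and necessarily $r>R/h$. Writing $k=\nu l$ and $|j|=lm$ in the divisor formula for $c_k(j)$, we have
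\[
M(\alpha)=\sum_\pm\sum_{\nu\le2Q}\mu(\nu)\sum_{\substack{lm\le2N\\a\mid\nu l,\ (\nu l,d)=1}}l\,\Psi\Big(\frac{d\nu l}Q\Big)e(\pm lm\alpha).
\]
As a function of $l$, the weight $l\Psi(d\nu l/Q)$ has size and total variation $O(Q/\nu)$. The arithmetic conditions depend only on $l$ modulo $h$. For $l\le\sqrt N$ we sum the geometric series in $m$. Otherwise $m\le2\sqrt N$, and we sum over $l$ in each class modulo $h$ by partial summation. With $t=l$ or $t=hm$, Lemma \ref{lem:Vin} and $\sqrt N\le N/R$ give
\begin{equation}\label{eq:Mminor}
M(\alpha)\ll\sum_{\nu\le2Q}\frac{Qh}\nu\sum_{t\le2h\sqrt N}\Big(1+\min\Big(\frac Nt,\frac1{\|t\alpha\|}\Big)\Big)\ll\frac{h^2QN\cL^2}R\le h^2\delta Q^2\cL^2.
\end{equation}

The condition $(n,h)=u$ has period $h$, so $\widehat{f_u}(\alpha)=\sum_{j\bmod h}\gamma_j\widehat f(\alpha+j/h)$ with $\sum|\gamma_j|^2\le1$. Also $\fM(R/h)+j/h\subset\fM(R)$, as one sees on replacing $r$ by $rh$. Hence
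\[
\int_{\fM(R/h)}|\widehat{f_u}(\alpha)|^2d\alpha\le h\delta^2N.
\]
Use \eqref{eq:Mall} on $\fM(R/h)$ and \eqref{eq:Mminor} on its complement. Cauchy--Schwarz and Parseval's identity then give $S\ll h^2\delta Q^2N\cL^C$. Since $|\kappa_{d,a}|\le1$, this range contributes to \eqref{eq:offdiag}
\[
\ll\delta Q^2N\cL^C\sum_{h\le D}\tau(h)^3h^2\ll D^3\delta Q^2N\cL^C.
\]
With $D=\delta^{-1/4}$, both cases are acceptable.
\end{proof}

\section{Treatment of the major arcs}

From now on $Z\le x\le Q^2/Z^4$, and
\begin{equation}\label{eq:param}
N=2\cL x,\qquad R=\frac{xZ}Q,\qquad R_0=\frac x{QZ};\qquad\text{thus}\quad R^2\le\frac x{Z^2}.
\end{equation}
The function $w(y/x)$ is supported in $[1,N]\subset[1,Q^2]$.

\subsection{The Ramanujan expansion}
Define $G_z(r)$ by
\begin{equation}\label{eq:G}
\frac1{\phi(r)}\sum_{n\ge1}\frac{\tau_4(n)c_r(n)}{n^{1+z}}=\zeta(1+z)^4G_z(r).
\end{equation}
Factoring the left side shows that $G_z$ is multiplicative, with
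\[
G_z(p^j)=\Big(1-\frac1{p^{1+z}}\Big)^4\Big(\sum_{i\ge j}\frac{\tau_4(p^i)}{p^{i(1+z)}}-\frac{\tau_4(p^{j-1})}{(p-1)p^{(j-1)(1+z)}}\Big)\qquad(j\ge1).
\]
In particular, for $|z|\le1/10$ we have $|G_z(r)|\le\tau(r)^Cr^{-1+|z|}$ and
\begin{equation}\label{eq:Gp}
G_z(p)=1-\frac p{p-1}\Big(1-\frac1{p^{1+z}}\Big)^4=\frac{4p^{-z}-1}p+O(p^{-9/5}).
\end{equation}
The Ramanujan coefficients of $\tau_4$ are the real functions
\[
P_r(y)=\frac1{2\pi i}\oint_{|z|=1/\cL}\zeta(1+z)^4G_z(r)y^zdz.
\]
For $1\le r,y\le Q^2$ they satisfy
\begin{equation}\label{eq:P}
y^jP_r^{(j)}(y)\ll_j\cL^3\tau(r)^C/r.
\end{equation}
For $Y\in\{R_0,R\}$ define the even sequence
\[
F_Y(n)=w(|n|/x)\sum_rV(r/Y)P_r(|n|)c_r(n),\qquad F_Y(0)=0.
\]
By the divisor formula for $c_r(n)$, we have for $n\ge1$
\begin{equation}\label{eq:typeI}
F_Y(n)=\frac{w(n/x)}{2\pi i}\oint_{|z|=1/\cL}\zeta(1+z)^4n^z\sum_{\substack{d\mid n\\d\le2Y}}\lambda_z(d)\,dz,
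\end{equation}
where $\lambda_z(d)=d\sum_k\mu(k)V(dk/Y)G_z(dk)\ll(\cL\tau(d))^C$. Hence $F_Y(n)\ll(\cL\tau(|n|))^C$. The same bound holds for $F$.

\subsection{The major arc estimate}

\begin{prop}\label{prop:major}
We have
\[
\int_{\fM(R)}\big|\widehat F(\alpha)-\widehat{F_R}(\alpha)\big|^2d\alpha\ll R^2\cL^C.
\]
\end{prop}

\begin{proof}
We may assume $R\ge1$. By \eqref{eq:param}, $\fM(R)$ is the disjoint union of the arcs $\alpha=b/r+\beta$ with $r\le R$, $(b,r)=1$ and $|\beta|\le R/rN$. It is symmetric under $\alpha\mapsto-\alpha$, so it suffices to treat the terms $n\ge1$ of the two exponential sums. On each arc we compare both sums with
\[
I_r(\beta)=\int_0^\infty w(y/x)P_r(y)e(\beta y)\,dy\ll\frac{(\cL\tau(r))^C}{rx\beta^2}.
\]
The bound follows from \eqref{eq:w}, \eqref{eq:P} and two integrations by parts.

\emph{The sum for $F_R$.} By Poisson summation,
\[
\sum_{n\ge1}F_R(n)e(n\alpha)=\sum_{b'/r'\in\mathbb Q}V(r'/R)I_{r'}(\alpha-b'/r'),
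\]
the fractions being in lowest terms. The term $b'/r'=b/r$ is $I_r(\beta)$. In the other terms $r'\le2R$, and the numbers $\beta'=\alpha-b'/r'$ satisfy
\[
|\beta'|\ge\frac1{rr'}-\frac R{rN}\ge\frac1{2Rr'}.
\]
They are also $(2R)^{-2}$-spaced, so $\sum|\beta'|^{-2}\ll R^4$. By Cauchy--Schwarz, the integral over $\fM(R)$ of the squared modulus of the sum of these terms is
\[
\ll R^4\sum_{r'\le2R}\phi(r')\frac{(\cL\tau(r'))^C}{(r'x)^2}\int_{1/(2Rr')}^\infty\frac{d\beta}{\beta^2}\ll\frac{R^6\cL^C}{x^2}\le R^2\cL^C.
\]

\emph{The sum for $F$.} Let $E(s,b/r)=\sum_{n\ge1}\tau_4(n)e(bn/r)n^{-s}$. Sorting by $d=(n,r)$, and writing $\mathfrak g$ for the Gauss sum, we get
\[
E(s,b/r)=\sum_{dk=r}\frac1{d^s\phi(k)}\sum_{\chi\bmod k}\mathfrak g(\overline\chi)\chi(b)\sum_{n\ge1}\frac{\tau_4(dn)\chi(n)}{n^s}.
\]
If $\chi$ is induced by the primitive character $\psi$ modulo $\ell$, the last series differs from $L(s,\psi)^4$ only in its Euler factors at $p\mid r/\ell$. Since $|\mathfrak g(\overline\chi)|\le\sqrt k$, it follows that
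\begin{equation}\label{eq:E}
E(s,b/r)=\sum_{\ell\mid r}\ \sumstar_{\psi\bmod\ell}\psi(b)L(s,\psi)^4U_{r,\psi}(s),\qquad U_{r,\psi}(s)\ll\frac{\cL\,\tau(r/\ell)^C}{\sqrt r}
\end{equation}
for $\tRe s\ge\frac12$, where $U_{r,\psi}$ is holomorphic. Only the term $\ell=1$ has a pole. This term is the average of $E(s,b/r)$ over $b$, which is \eqref{eq:G} with $z=s-1$. So with $\Phi(y)=w(y/x)e(\beta y)$, Mellin inversion gives
\begin{equation}\label{eq:rem}
\sum_{n\ge1}F(n)e(n\alpha)-I_r(\beta)=\frac1{2\pi i}\int_{(1/2)}E(s,b/r)\widetilde\Phi(s)\,ds.
\end{equation}

We pass from a mean square in $\beta$ to one in $s$, in the spirit of Gallagher's lemma \cite{Ga}. Put $T=R/r\ge1$ and
\[
\Xi(y)=\frac1{2\pi i}\int_{(1/2)}\frac{E(s,b/r)}{(1+s/T)^3}y^{s-1}ds,
\]
which converges absolutely by the convexity bound. The operator $-y\,d/dy$ multiplies Mellin transforms by $s$, so \eqref{eq:rem} equals
\[
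\int_0^\infty\Xi(y)\Big(1-\frac yT\frac d{dy}\Big)^3\Phi(y)\,dy=\sum_{j=0}^3\Big(\frac{\beta N}T\Big)^j\int_0^N\Xi(y)w_j(y)e(\beta y)\,dy.
\]
Here the functions $w_j$ do not depend on $\beta$, and are $O(\cL)$ by \eqref{eq:w}. On the arc we have $|\beta N/T|\le1$. Apply Plancherel's theorem for the Fourier transform, and then for the Mellin transform. The integral over the arc of the squared modulus of \eqref{eq:rem} is
\[
\ll\cL^2\int_0^\infty|\Xi(y)|^2dy\ll\cL^2\int_{-\infty}^\infty\frac{|E(\frac12+it,b/r)|^2}{(1+|t|/T)^6}dt.
\]
We sum this over $b$, using \eqref{eq:E} and the orthogonality of characters modulo $r$, and then over $r=\ell m\le R$. The total is
\[
\ll\cL^4\sum_{m\le R}\tau(m)^C\sum_{\ell\le R/m}\ \sumstar_{\psi\bmod\ell}\int_{-\infty}^\infty|L(\tfrac12+it,\psi)|^8\min\Big(1,\frac{R/m}{\ell(1+|t|)}\Big)^6dt.
\]
By Lemma \ref{lem:eighth} with $Y=2^jR/m$ for $j\ge1$, the sum over $\ell$ is $O((R/m)^2\cL^C)$. Summing over $m$ completes the proof.
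\end{proof}

\section{Evaluating the diagonal terms}

For real $\xi,\eta$ and any $\omega>0$, define
\begin{equation}\label{eq:J}
J(\xi,\eta)=\frac1{(2\pi i)^3}\oint_{|z_1|=\omega}\oint_{|z_2|=\omega}\int_{(3\omega)}e^{\xi(z_1+z_2)+\eta z}\,\mathcal K\,dz\,dz_2\,dz_1,
\end{equation}
where
\[
\mathcal K=\frac{(z+z_1)^4(z+z_2)^4}{z_1^4z_2^4z^2(z+z_1+z_2)^{16}}\ll\omega^{-8}|z|^{-10}.
\]
By Cauchy's theorem $J$ does not depend on $\omega$, and so it is homogeneous of degree $15$. Moving $z$ to the right shows that $J=0$ for $\eta\le0$. The choice $\omega=1/\cL$ gives
\begin{equation}\label{eq:Jbound}
J\ll\cL^{15},\qquad\nabla J\ll\cL^{14}\qquad(|\xi|,|\eta|\le2\cL).
\end{equation}

For a finitely supported weight $v$, let $\mathcal A_q(y;v)$ be the mean value of the periodic function
\[
n\longmapsto\mathbf 1_{(n,q)=1}\Big(\sum_rv(r)P_r(y)c_r(n)\Big)^2.
\]
Write $V_Y(r)=V(r/Y)$.

\begin{lemma}\label{lem:mean}
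For $q\ge1$, $1\le y\le Q^2$ and $Y\in\{R_0,R\}$,
\[
\mathcal A_q(y;V_Y)=a_4(q)J(\log y,\log Y)+O(\rho(q)\cL^{14}).
\]
\end{lemma}

\begin{proof}
Factor each modulus as $kr$ with $k\mid q^\infty$ and $(r,q)=1$. For $(n,q)=1$ we have $c_{kr}(n)=\mu(k)c_r(n)$. The orthogonality of Ramanujan sums then gives
\[
\mathcal A_q(y;V_Y)=\frac{\phi(q)}q\sum_{k_1,k_2\mid q}\mu(k_1)\mu(k_2)\sum_{(r,q)=1}\phi(r)P_{k_1r}(y)P_{k_2r}(y)V_Y(k_1r)V_Y(k_2r).
\]
The Mellin transform of $V(k_1u)V(k_2u)$ is $\mathcal V_{k_1,k_2}(z)/z$, where
\[
\mathcal V_{k_1,k_2}(z)=-\int_{1/k}^{2/k}\big(V(k_1u)V(k_2u)\big)'u^zdu,\qquad k=\max(k_1,k_2).
\]
This function is entire, equals $1$ at $z=0$, and is $O(k^{1/10}(1+|z|)^{-2})$ for $|\tRe z|\le1/10$. On the contours of \eqref{eq:J} with $\omega=1/\cL$, Mellin inversion now gives
\begin{equation}\label{eq:A}
\mathcal A_q(y;V_Y)=\frac1{(2\pi i)^3}\oint\!\oint\!\int y^{z_1+z_2}Y^z\,\frac{\zeta(1+z_1)^4\zeta(1+z_2)^4}z\,\mathcal ZH\,dz\,dz_2\,dz_1,
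\end{equation}
where
\begin{align*}
\mathcal Z&=\frac{\zeta(1+z)\zeta(1+z+z_1+z_2)^{16}}{\zeta(1+z+z_1)^4\zeta(1+z+z_2)^4},\\
H&=\frac{\phi(q)}q\sum_{k_1,k_2\mid q}\mu(k_1)\mu(k_2)G_{z_1}(k_1)G_{z_2}(k_2)\mathcal V_{k_1,k_2}(z)\cdot\frac1{\mathcal Z}\sum_{(r,q)=1}\frac{\phi(r)G_{z_1}(r)G_{z_2}(r)}{r^z}.
\end{align*}

Consider the region $|z_1|,|z_2|,|\tRe z|\le1/10$. By \eqref{eq:Gp}, the Euler factors at $p\nmid q$ of $\mathcal Z$ and of the series over $r$ are both of the form
\[
1+\frac{(4p^{-z_1}-1)(4p^{-z_2}-1)}{p^{1+z}}+O(p^{-7/5}).
\]
At $p\mid q$ the factor of $1/\mathcal Z$ is $1+O(p^{-7/10})$. Thus $H$ is holomorphic in this region, and $H\ll\rho(q)(1+|z|)^{-2}$ there.

Next we evaluate $H$ at the origin. By \eqref{eq:G}, the function $n\mapsto(1-1/p)^3\tau_4(p^{v_p(n)})$ on the $p$-adic integers has Fourier coefficient $G_0(p^j)$ at each of the $\phi(p^j)$ additive characters of order $p^j$. Parseval's identity and \eqref{eq:Gp} give, respectively,
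\[
\sum_{j\ge0}\phi(p^j)G_0(p^j)^2=\Big(1-\frac1p\Big)^7B_p,\qquad\Big(1-\frac1p\Big)(1-G_0(p))^2=\Big(1-\frac1p\Big)^7.
\]
The Euler factor of $1/\mathcal Z$ at the origin is $(1-1/p)^9$. So $H(0,0,0)=a_4(q)$ by \eqref{eq:a4}.

It follows that the integrand of \eqref{eq:A} is $y^{z_1+z_2}Y^z\mathcal K\,(a_4(q)+O(\rho(q)|z|))$ for $|z|\le1$. For $|z|>1$, both this integrand and $\mathcal K$ are $O(\rho(q)\cL^8|z|^{-2})$. Here we use the classical bound $\zeta(\sigma+it)^{\pm1}\ll\log^7(|t|+2)$ for $\sigma\ge1$ and $|t|\ge\frac12$ (see \cite[Chapter III]{Ti}). As $y^{z_1+z_2}Y^z\ll1$, the difference between \eqref{eq:A} and $a_4(q)J(\log y,\log Y)$ is
\[
\ll\rho(q)\cL^6\Big(1+\int_{(3/\cL)}|z|^{-9}|dz|\Big)\ll\rho(q)\cL^{14}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:diag}
Let $\mathcal S=\sum_q\Psi(q/Q)\phi^*(q)a_4(q)$. Then
\begin{align}
\D(F,F)&=2\Omega\,\mathcal Sx\,\frac{(\log x)^{15}}{15!}+O(Q^2x\cL^{14}\log\cL),\label{eq:D1}\\
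\D(F_R,F_R)&=2\Omega\,\mathcal Sx\,J\Big(\log x,\log\frac xQ\Big)+O(Q^2x\cL^{14}\log\cL),\label{eq:D2}\\
\|F_R-F_{R_0}\|_2^2&\ll x\cL^{14}\log\cL.\label{eq:D3}
\end{align}
\end{prop}

\begin{proof}
On the support of $w(y/x)$ we have $\log y=\log x+O(\log\cL)$. So \eqref{eq:D1} follows from Lemma \ref{lem:tau} and \eqref{eq:Omega} by partial summation, since $\int_0^\infty y|w(y)w'(y)|\,dy\ll1$. The factor $2$ comes from the two signs of $n$.

Let $|v|\le1$ be supported on $r\le2R$. We claim that
\begin{equation}\label{eq:sumint}
\sum_{\substack{n\ge1\\(n,q)=1}}w\Big(\frac nx\Big)^2\Big(\sum_rv(r)P_r(n)c_r(n)\Big)^2=\int_0^\infty w\Big(\frac yx\Big)^2\mathcal A_q(y;v)\,dy+O(\tau(q)x).
\end{equation}
Indeed, $\mathbf 1_{(n,q)=1}c_{r_1}(n)c_{r_2}(n)$ is a linear combination of functions $\mathbf 1_{d\mid n}$, and the absolute values of the coefficients have sum at most $\tau(q)r_1r_2\tau(r_1)\tau(r_2)$. To each of these apply
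\[
\sum_{d\mid n}\Phi(n)=\frac1d\int\Phi+O\Big(\int|\Phi'|\Big),\qquad\Phi(y)=w(y/x)^2P_{r_1}(y)P_{r_2}(y),
\]
where the sum is over the positive multiples $n$ of $d$. The main terms add up to the integral in \eqref{eq:sumint}. By \eqref{eq:P} the errors add up to $O(\tau(q)R^2\cL^C)$, which is $O(\tau(q)x)$ by \eqref{eq:param}.

By Lemma \ref{lem:mean} and \eqref{eq:Jbound}, for both $Y=R$ and $Y=R_0$ we have
\begin{equation}\label{eq:Aapprox}
\mathcal A_q(y;V_Y)=a_4(q)J\Big(\log x,\log\frac xQ\Big)+O(\rho(q)\cL^{14}\log\cL)
\end{equation}
on the support of $w(y/x)$. Taking $v=V_R$ in \eqref{eq:sumint} and summing over $q$ gives \eqref{eq:D2}.

Finally take $q=1$ and $v=V_R-V_{R_0}$. Since $0\le V_{R_0}\le V_R$, we have $v^2\le V_R^2-V_{R_0}^2$. Therefore, by \eqref{eq:Aapprox},
\[
\mathcal A_1(y;v)=\sum_r\phi(r)P_r(y)^2v(r)^2\le\mathcal A_1(y;V_R)-\mathcal A_1(y;V_{R_0})\ll\cL^{14}\log\cL,
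\]
and \eqref{eq:D3} follows from \eqref{eq:sumint}.
\end{proof}

\section{Bounding the error term $\Delta(F_R,F_R)$}

\begin{lemma}\label{lem:model}
We have $\Delta(F_R,F_R)\ll Q^2x\cL^{14}\log\cL$.
\end{lemma}

\begin{proof}
It suffices to bound $\|\sum_nF_R(n)\chi(n)\|_Q^2$. The part $F_R-F_{R_0}$ is acceptable by \eqref{eq:LSmult} and \eqref{eq:D3}. For the part $F_{R_0}$ we may restrict to $n\ge1$. As $L(s,\chi)$ is entire, \eqref{eq:typeI} and Mellin inversion show that $\sum_{n\ge1}F_{R_0}(n)\chi(n)$ equals
\[
\frac1{(2\pi i)^2}\oint_{|z|=1/\cL}\zeta(1+z)^4\int_{(-1/2)}\widetilde w(s+z)x^{s+z}L(s,\chi)\sum_{d\le2R_0}\frac{\lambda_z(d)\chi(d)}{d^s}\,ds\,dz.
\]
On these contours $L(s,\chi)\ll Q|s|$ by the functional equation, and $\widetilde w(s+z)\ll\cL^C|s|^{-3}$ by \eqref{eq:w}. By \eqref{eq:LSmult}, the sum over $d$ has $\|\cdot\|_Q$-norm $O(QR_0\cL^C)$. Hence
\[
\Big\|\sum_{n\ge1}F_{R_0}(n)\chi(n)\Big\|_Q\ll\frac{Q^2R_0\cL^C}{x^{1/2}}=\frac{Qx^{1/2}\cL^C}Z\ll Qx^{1/2}.\qedhere
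\]
\end{proof}

\section{Conclusion of the proof of Theorem \ref{thm:main}}

One numerical evaluation remains.

\begin{lemma}\label{lem:const}
We have $\displaystyle\int_0^2J(c,c-1)\,dc=\frac{53524}{16!}$.
\end{lemma}

\begin{proof}
Since $J(c,c-1)=0$ for $c\le1$, we may integrate over $c\in(-\infty,2]$. Put $s=z+z_1+z_2$ in \eqref{eq:J}, so that $\tRe s\ge\omega$. Integrating $e^{cs-z}$ over $c$, we obtain
\[
\frac1{(2\pi i)^3}\oint\!\oint\!\int_{(3\omega)}\frac{e^{s+z_1+z_2}(s-z_1)^4(s-z_2)^4}{z_1^4z_2^4\,s^{17}(s-z_1-z_2)^2}\,ds\,dz_2\,dz_1.
\]
No pole is crossed in moving to the line $\tRe s=3\omega$. The variables $z_1$ and $z_2$ are separated by the uniformly convergent expansion
\[
\frac1{(s-z_1-z_2)^2}=\frac{s^2}{\big((s-z_1)(s-z_2)-z_1z_2\big)^2}=s^2\sum_{j\ge0}\frac{(j+1)(z_1z_2)^j}{\big((s-z_1)(s-z_2)\big)^{j+2}}.
\]
The integral becomes
\[
\frac1{2\pi i}\int_{(3\omega)}\frac{e^s}{s^{15}}\sum_{j\ge0}(j+1)p_j(s)^2\,ds,\qquad p_j(s)=\operatorname*{Res}_{u=0}\frac{e^u(s-u)^{2-j}}{u^{4-j}}.
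\]
Here $p_0=s^2/6-s+1$, $p_1=s/2-1$, $p_2=1$, $p_3=1/s$, and $p_j=0$ for $j\ge4$. Thus
\[
\sum_j(j+1)p_j(s)^2=\frac{s^4}{36}-\frac{s^3}3+\frac{11s^2}6-4s+6+\frac4{s^2}.
\]
Since $\frac1{2\pi i}\int_{(3\omega)}e^ss^{-n-1}ds=1/n!$, the required integral multiplied by $16!$ is
\[
160160-174720+80080-13440+1440+4=53524.\qedhere
\]
\end{proof}

By \eqref{eq:param} and Proposition \ref{prop:major}, the hypotheses of Proposition \ref{prop:split} hold for $f=F-F_R$ and $g=F+F_R$, with $\delta=\cL^C/Z$. As $A$ is large, its error term is $O(Q^2x)$. Both forms are symmetric, so
\[
\Delta(F,F)=\D(F,F)-\D(F_R,F_R)+\Delta(F_R,F_R)+O(Q^2x).
\]
Proposition \ref{prop:diag} and Lemma \ref{lem:model} now give, uniformly for $Z\le x\le Q^2/Z^4$,
\[
\Delta(F,F)=2\Omega\,\mathcal Sx\Big(\frac{(\log x)^{15}}{15!}-J\Big(\log x,\log\frac xQ\Big)\Big)+O(Q^2x\cL^{14}\log\cL).
\]
Insert this in Proposition \ref{prop:trunc} and substitute $x=Q^c$. The range of $c$ differs from $[0,2]$ by intervals of length $O(\log\cL/\cL)$. By the homogeneity of $J$ and Lemma \ref{lem:const},
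\begin{align*}
\M&=2\pi\Omega\,\mathcal S\cL^{16}\int_0^2\Big(\frac{c^{15}}{15!}-J(c,c-1)\Big)dc+O(Q^2\cL^{15}\log\cL)\\
&=2\pi\Omega\,\mathcal S\cL^{16}\,\frac{2^{16}-53524}{16!}+O(Q^2\cL^{15}\log\cL).
\end{align*}
Here $2^{16}-53524=12012$, and $2\pi\Omega=\int_{-\infty}^\infty|\Gamma(\frac14+\frac{it}2)|^8dt$. In $\mathcal S\cL^{16}$ we use $\phi^*(q)=2\phi^\flat(q)+O(1)$ and $\cL=\log q+O(1)$. This gives Theorem \ref{thm:main}. \qed

\end{document}
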